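\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Hyperplane Incidences from One Random Slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the discretized point--hyperplane incidence bound of
Cs\"ornyei and Stull, in its full range $d\ge 2$, $s\in(d-2,d-1]$, $t\in(0,d]$.
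Like the original proof, it starts from the planar theorem of Ren and Wang. We pass
from $\R^d$ to the plane in one step, by keeping the hyperplanes whose slopes lie
near a random line. Two elementary energy estimates and Markov's inequality replace
both Kolmogorov complexity and the induction on the dimension.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives a short proof of the main theorem of Cs\"ornyei and Stull
\cite[Theorem 1.1]{CS}, which answers the following question. We are given a family
of $\delta$-cubes in $\R^d$ and, through each cube, a bundle of about $M$
$\delta$-hyperplanes. If neither the cubes nor the bundles are concentrated, by what
factor must the size of the union of the bundles exceed $M$? The terminology is
recalled in Section \ref{ssec:incidences}.

\begin{theorem}[Cs\"ornyei--Stull]\label{thm:main}
Fix $d\ge2$, $s\in(d-2,d-1]$, $t\in(0,d]$ and $\eps>0$. There is an $\eta>0$ with
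the following property, for all sufficiently small dyadic $\delta$ and all $M\in\N$.
Let $\cP\subseteq\cD_\delta([0,1]^d)$ be a $(\delta,t,\delta^{-\eta})$-set. For each
$Q\in\cP$, let $H(Q)$ be a $(\delta,s,\delta^{-\eta})$-set of $\sim M$ many
$\delta$-hyperplanes, all intersecting $Q$. Then $\cH:=\bigcup_{Q\in\cP}H(Q)$
satisfies
\[
  |\cH|\gtrsim_\eps \delta^{-\alpha+\eps}M,\qquad
  \alpha=\alpha(s,t):=\min\Big\{t,\frac{s+t-(d-2)}{2},1\Big\}.
\]
\end{theorem}

The case $d=2$ is the theorem of Ren and Wang \cite{RW}, whose proof builds on work
of Orponen and Shmerkin \cite{OS23}. It is the only result that we quote in the proof
of Theorem \ref{thm:main}. It is also the base case in \cite{CS}, and
Theorem \ref{thm:main} in any one dimension implies it (Remark \ref{rem:planar}).

The proof in \cite{CS} lowers the dimension one unit at a time, by slicing the
bundles and projecting the cubes. This scheme comes from the work of Cholak,
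Cs\"ornyei, Lutz, Lutz, Mayordomo and Stull \cite{CCLLMS} on exceptional sets of
projections. Over prime fields, a reduction to the plane was given by Gan \cite{Gan}.
The slicing and projection theorems of \cite{CS} are proved with Kolmogorov
complexity. They rest on a translation between $(\delta,s)$-sets and complexity
bounds, on symmetry of information, and on oracles that lower the complexity of a
point.

We keep the idea of slicing and projecting, but do it only once. Choose a random line
in the space of slopes, and keep the hyperplanes whose slopes are within about
$\delta$ of it. An explicit linear map $\R^d\to\R^2$ sends all these hyperplanes to
lines, up to an error $O(\delta)$. Every hyperplane is kept with the same probability
$\rho\sim\delta^{d-2}$, so $M$ and $|\cH|$ are both multiplied by about $\rho$, and
this factor cancels from the planar bound. We need the bundle of a given cube to have
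a good slice only with probability $\delta^{O(\eta)}$, because Markov's inequality
makes our other requirements fail with still smaller probability. Thus it is enough to
compute expectations of sums over pairs.

In Section \ref{sec:slicing} we make these computations. They are discrete forms of
the classical energy arguments of Kaufman \cite{Kaufman} and Mattila
\cite{Mattila75}. In Section \ref{sec:proof} we prove Theorem \ref{thm:main}. For
completeness, we also include the standard deduction of its consequence for
Furstenberg sets \cite[Theorem 1.3]{CS}.

\begin{theorem}[Cs\"ornyei--Stull]\label{thm:furstenberg}
Let $d,s,t$ be as above and let $F\subseteq\R^d$. If the affine hyperplanes $H$ with
$\dim_H(F\cap H)\ge s$ form a set of Hausdorff dimension at least $t$, then
$\dim_H(F)\ge s+\alpha(s,t)$.
\end{theorem}

Nie \cite{Nie} has since found the sharp bound for hyperplane Furstenberg sets in the
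remaining range $s\le d-2$. His argument is the closest to ours in technique. It also
uses truncated energies to lower the dimension, but it slices the $t$-dimensional
family and projects the $s$-dimensional ones, and it ends by quoting
Theorem \ref{thm:main}. Orponen and Shmerkin \cite{OS26} and Cohen, Shmerkin, Wang
and Zakharov \cite{CSWZ} obtain stronger bounds under a different, local
non-concentration hypothesis on the bundles. We know of no earlier proof of
Theorem \ref{thm:main} other than the one in \cite{CS}.

Finally, Cs\"ornyei and Stull also apply Theorem \ref{thm:main} to pinned distance
sets in $\R^3$ and $\R^4$. That application does not depend on how the theorem is
proved, and we do not revisit it.

\section{Preliminaries}

\subsection{Discretized incidences}\label{ssec:incidences}
The constants implicit in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on
$d,s,t,\eps$, but not on $\delta$, $M$ or the configuration. We write $|X|$ for the
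cardinality of a set and $\|w\|$ for the maximum norm of a vector.

Let $\delta$ be a negative power of $2$. The set of half-open dyadic cubes of side
$\delta$ that meet $B\subseteq\R^m$ is denoted by $\cD_\delta(B)$. We label each such
cube by its lower corner, which is a point of $\delta\Z^m$. A finite non-empty set
$X\subset\delta\Z^m$, or the corresponding set of cubes, is a
\emph{$(\delta,\gamma,C)$-set} if
\[
  |X\cap R|\le Cr^\gamma|X|
  \quad\text{for every dyadic cube $R$ of side } r\in[\delta,1].
\]

The hyperplane dual to $(\xi,b)\in[-1,1)^{d-1}\times\R$ is the graph of
$w\mapsto\xi\cdot w+b$ over $\R^{d-1}$. We call $\xi$ its \emph{slope}. A
\emph{$\delta$-hyperplane} consists of the hyperplanes dual to the points of one
$\delta$-cube, and we label it by the corner of that cube. It \emph{intersects} $Q$
if one of its members meets $Q$. A set of $\delta$-hyperplanes is a
$(\delta,\gamma,C)$-set if its set of labels is one. When $d=2$ we speak of
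\emph{$\delta$-tubes}. The restriction on the slopes is the usual normalization; see
Remark \ref{rem:chart}.

\begin{theorem}[Ren--Wang {\cite[Theorem 4.1]{RW}}]\label{thm:RW}
Fix $\sigma\in(0,1]$, $\tau\in(0,2]$ and $\eps>0$. There is an $\eta_0>0$ with the
following property, for all sufficiently small $\delta$ and all $M'\in\N$. Let
$\cP'\subseteq\cD_\delta([0,1]^2)$ be a $(\delta,\tau,\delta^{-\eta_0})$-set. For each
$Q'\in\cP'$, let $T(Q')$ be a $(\delta,\sigma,\delta^{-\eta_0})$-set of $\sim M'$ many
$\delta$-tubes, all intersecting $Q'$. Then
\[
  \Big|\bigcup_{Q'\in\cP'}T(Q')\Big|
  \gtrsim_\eps\delta^{-\min\{\tau,\frac{\sigma+\tau}{2},1\}+\eps}M'.
\]
\end{theorem}

\subsection{Basic energy estimates}
Put $\br{w}:=\max\{\|w\|,\delta\}$. The next lemma collects three standard facts.

\begin{lemma}\label{lem:basic}
Let $m\le d$, $0<\gamma\le d$ and $C\ge1$.
\begin{enumerate}
\item[(i)] If $X\subset\delta\Z^m$ is a $(\delta,\gamma,C)$-set, then for every $w$,
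\[
  \sum_{w'\in X}\br{w-w'}^{-\gamma}\lesssim C\log(1/\delta)\,|X|.
\]
\item[(ii)] Let $(w_i)$ be a finite family of points, possibly with repetitions, such
that $\sum_j\br{w_i-w_j}^{-\gamma}\le B$ for every $i$. Then a cube of side
$r\ge\delta$ contains $w_i$ for at most $Br^\gamma$ indices $i$.
\item[(iii)] Let $\mu$ be a probability measure on $[0,2)^m$ with
$\mu(R)\le Cr^\gamma$ for all dyadic cubes $R$ of side $r\in[\delta,1]$. Then among the
$\delta$-cubes of positive measure there is a
$(\delta,\gamma,O(C\log(1/\delta)))$-set.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For each dyadic $r\in[\delta,1]$, the terms with $r/2<\br{w-w'}\le r$ contribute
$\lesssim C|X|$. The remaining terms are less than $1$.

(ii) If $w_i$ lies in the cube, then every $w_j$ in the cube contributes at least
$r^{-\gamma}$ to the $i$-th sum.

(iii) The $\delta$-cubes of measure less than $\frac12(\delta/2)^m$ carry at most half
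of the mass. Sort the others into $O(\log(1/\delta))$ classes, in each of which the
measures lie in a range $[\lambda,2\lambda)$. Some class $X$ has
$\lambda|X|\gtrsim1/\log(1/\delta)$, and then
$|X\cap R|\le\mu(R)/\lambda\lesssim C\log(1/\delta)\,r^\gamma|X|$.
\end{proof}

\section{Random slicings and projections}\label{sec:slicing}

Let $k:=d-2\ge1$. We write points as $p=(x,y,z)\in\R\times\R^k\times\R$ and slopes as
$\xi=(a,c)\in[-1,1)\times[-1,1)^k$, so that the hyperplane dual to $(a,c,b)$ is
$z=ax+c\cdot y+b$.

Choose $u\in[-3,3]^k$ and $v\in[0,1]^k$ uniformly and independently. Define the random
slice and the random projection
\[
  L:=\{(a,c)\mid c-av-u\in[0,\delta)^k\},\qquad
  \pi(x,y,z):=(x+v\cdot y,\ z-u\cdot y).
\]
They are linked by an identity: if $\pi p=(X,Z)$, then
\begin{equation}\label{eq:identity}
  Z-aX-b=(z-ax-c\cdot y-b)+(c-av-u)\cdot y.
\end{equation}
So if $(a,c)\in L$, then on the unit cube $\pi$ maps the hyperplane dual to $(a,c,b)$
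to within $O(\delta)$ of the line $Z=aX+b$.

Given $v$, a slope $\xi$ lies in $L$ exactly when $u$ lies in a certain cube of side
$\delta$ contained in $[-3,3]^k$. Hence, for every slope $\xi$,
\begin{equation}\label{eq:rho}
  \Pr(\xi\in L\mid v)=\rho:=(\delta/6)^k.
\end{equation}

In the next two lemmas $\eta>0$ is fixed, $K:=\delta^{-3\eta}$, and $\delta$ is
sufficiently small in terms of $\eta$, $d$ and the exponents.

\begin{lemma}[Slicing]\label{lem:slicing}
Let $0<\sigma\le1$, let $S\subset\delta\Z^{k+1}$ be a
$(\delta,k+\sigma,\delta^{-2\eta})$-set of slopes, and put $N:=\rho|S|$. With
probability at least $1/(8K)$, the set
\[
  A:=\{a\mid (a,c)\in S\cap L\text{ for some }c\}
\]
contains a $(\delta,\sigma,4K)$-set of cardinality $\lceil N/4\rceil$.
\end{lemma}

\begin{proof}
Suppose that two slopes $\xi=(a,c)$ and $\xi'=(a',c')$ of $S$ both lie in $L$. Then
\begin{equation}\label{eq:pair}
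  \|(c-c')-(a-a')v\|<\delta.
\end{equation}
In particular $a=a'$ forces $c=c'$. Thus $|A|=|S\cap L|$, and $\E|A|=N$ by
\eqref{eq:rho}.

Condition \eqref{eq:pair} involves only $v$. It has probability at most
$(2\delta/\br{a-a'})^k$, and it can hold only if $\br{\xi-\xi'}\le2\br{a-a'}$. Together
with \eqref{eq:rho}, this gives
\[
  \Pr(\xi,\xi'\in L)\,\br{a-a'}^{-\sigma}\lesssim\rho^2\br{\xi-\xi'}^{-k-\sigma}
\]
for all $\xi,\xi'\in S$, including $\xi=\xi'$. By Lemma \ref{lem:basic}(i), the sum of
the right side over $\xi,\xi'\in S$ is $\lesssim\delta^{-2\eta}\log(1/\delta)N^2$. As
$\delta$ is small,
\begin{equation}\label{eq:energy}
  \E\sum_{a,a'\in A}\br{a-a'}^{-\sigma}\le\tfrac12KN^2.
\end{equation}

Let $A'$ be the set of $a\in A$ with $\sum_{a'\in A}\br{a-a'}^{-\sigma}\le KN$. By
\eqref{eq:energy}, $\E|A\setminus A'|\le N/2$. By Lemma \ref{lem:basic}(ii), an interval
of length $r\ge\delta$ contains at most $KNr^\sigma$ points of $A'$. Taking $r=2$, we
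see that $|A'|\le2KN$ always. Therefore
\[
  N/2\le\E|A'|\le N/4+2KN\Pr(|A'|\ge N/4).
\]
So $|A'|\ge N/4$ with probability at least $1/(8K)$. In that event, any
$\lceil N/4\rceil$ points of $A'$ form a $(\delta,\sigma,4K)$-set.
\end{proof}

\begin{lemma}[Projection]\label{lem:projection}
Let $0<\tau<2$, let $\cP\subset\delta\Z^d$ be a $(\delta,\tau,\delta^{-\eta})$-set, and
let $p\in\cP$. With probability at least $1-K^{-2}$,
\[
  \sum_{p'\in\cP}\br{\pi p-\pi p'}^{-\tau}\le K^3|\cP|.
\]
\end{lemma}

\begin{proof}
Let $w=(x,y,z)\ne0$. If $\|y\|\le\|w\|/(6k)$, then $\|\pi w\|\ge\|w\|/2$ for all
$u,v$. Otherwise, the two coordinates of $\pi w$ are independent and have densities
bounded by $1/\|y\|\le6k/\|w\|$. In both cases
$\Pr(\|\pi w\|\le\lambda\|w\|)\lesssim\lambda^2$ for all $\lambda>0$. Since $\tau<2$,
summing over dyadic $\lambda\le 1$ gives
\[
  \E\br{\pi w}^{-\tau}\lesssim\br{w}^{-\tau}\qquad(w\in\delta\Z^d),
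\]
the case $w=0$ being trivial. By Lemma \ref{lem:basic}(i), the sum in the statement has
expectation $\lesssim\delta^{-\eta}\log(1/\delta)|\cP|$, hence at most $K|\cP|$. Now
apply Markov's inequality.
\end{proof}

\section{The incidence bound and hyperplane Furstenberg sets}\label{sec:proof}

\subsection{The incidence bound}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:RW} we may assume that $d\ge3$. Put
\[
  \sigma:=s-k\in(0,1],\qquad\tau:=\min\{t,2-\sigma\}\in(0,2).
\]
Then $\cP$ is a $(\delta,\tau,\delta^{-\eta})$-set. Also
$\alpha=\min\{\tau,\frac{\sigma+\tau}2,1\}$, because both sides equal $1$ when
$\tau\ne t$. Let $\eta_0$ be given by Theorem \ref{thm:RW} for $\sigma$, $\tau$ and
$\eps/2$. Set $\eta:=\min\{\eta_0,\eps\}/15$ and $K:=\delta^{-3\eta}$.

Let $p=(x,y,z)$ be the corner of a cube $Q\in\cP$. Every $(a,c,b)\in H(Q)$ satisfies
\begin{equation}\label{eq:incidence}
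  b=z-ax-c\cdot y+O(\delta).
\end{equation}
Hence each slope occurs $O(1)$ times in $H(Q)$, and the members of $H(Q)$ with slope in
a given cube of side $r\geq\delta$ lie in $O(1)$ cubes of side $r$. We can therefore
choose a $(\delta,s,\delta^{-2\eta})$-set $S(p)$ of slopes of members of $H(Q)$, with
cardinality $M_0\sim M$ independent of $p$. Put $M':=\lceil\rho M_0/4\rceil$.

\medskip
\textbf{Choosing the slice.} Let $\cH_L$ be the set of members of $\cH$ whose slope lies
in $L$. Call $p\in\cP$ \emph{good} for $(u,v)$ if
\begin{enumerate}
\item[(a)] the first coordinates of the slopes in $S(p)\cap L$ include a
$(\delta,\sigma,4K)$-set $A(p)$ of cardinality $M'$;
\item[(b)] $\sum_{p'\in\cP}\br{\pi p-\pi p'}^{-\tau}\le K^3|\cP|$;
\item[(c)] $|\cH_L|\le K^2\rho|\cH|$.
\end{enumerate}
By Lemma \ref{lem:slicing}, (a) holds with probability at least $1/(8K)$. By
Lemma \ref{lem:projection}, (b) fails with probability at most $K^{-2}$. The same is true
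of (c), since $\E|\cH_L|=\rho|\cH|$ by \eqref{eq:rho}. Thus each $p$ is good with
probability at least $1/(8K)-2K^{-2}\ge1/(16K)$. Fix $(u,v)$ for which the set $G$ of good
points has $|G|\ge|\cP|/(16K)$. As $G$ is non-empty, (c) holds.

\medskip
\textbf{The planar configuration.} For $p\in G$ let
\[
  q_p:=\tfrac1{6d}\,\pi p+(0,\tfrac12)\in[0,1)^2,
\]
and let $\mu$ be the distribution of $q_p$ when $p$ is uniform in $G$. By (b) and
Lemma \ref{lem:basic}(ii), a square of side $r\ge\delta$ has $\mu$-measure
$\lesssim K^3r^\tau|\cP|/|G|\lesssim K^4r^\tau$. Lemma \ref{lem:basic}(iii) then gives a
$(\delta,\tau,K^5)$-set $\cP'$ of $\delta$-squares, each containing some $q_p$.

For each $Q'\in\cP'$ choose one $p\in G$ with $q_p\in Q'$. For each $a\in A(p)$ take the
$\delta$-tube to which the line through $q_p$ with slope $a$ belongs, and let $T(Q')$ be
the set of these tubes. They all intersect $Q'$. Their slopes are the distinct elements of
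$A(p)$, so $T(Q')$ is a $(\delta,\sigma,4K)$-set of cardinality $M'$. Let
$\cT:=\bigcup_{Q'\in\cP'}T(Q')$.

Each $a\in A(p)$ comes from some $(a,c,b)\in\cH_L$ satisfying \eqref{eq:incidence}. By
\eqref{eq:identity}, the line through $q_p$ with slope $a$ has intercept
$\frac b{6d}+\frac12+O(\delta)$. So each member of $\cH_L$ accounts for $O(1)$ tubes in
total, and $|\cT|\lesssim|\cH_L|$.

\medskip
\textbf{Conclusion.} Since $4K\le K^5\le\delta^{-\eta_0}$, Theorem \ref{thm:RW} applies to
$\cP'$ and the sets $T(Q')$. Together with (c), it gives
\[
  \delta^{-\alpha+\eps/2}\rho M\lesssim|\cT|\lesssim|\cH_L|\le K^2\rho|\cH|.
\]
The factor $\rho$ cancels. As $K^2\le\delta^{-2\eps/5}$, we obtain
$|\cH|\ge\delta^{-\alpha+\eps}M$ for small $\delta$.
\end{proof}

\begin{remark}\label{rem:chart}
Incidence entered the proof only through \eqref{eq:incidence}, which tolerates errors
$O(\delta)$. The theorem therefore also holds for hyperplanes of arbitrary direction,
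parametrized by unit normal and distance from the origin. Indeed, after passing to a
constant proportion of each $H(Q)$ and of $\cP$, and permuting the axes, we may assume that
the last coordinate of every normal is the largest in absolute value. On such hyperplanes
the two parametrizations are bi-Lipschitz equivalent.
\end{remark}

\begin{remark}\label{rem:planar}
Theorem \ref{thm:main} for any one $d\geq 3$ implies Theorem \ref{thm:RW}. Place a planar
configuration in the plane $y=0$, and replace each tube $(a,b)$ by all $(a,c,b)$ with
$c\in\delta\Z^k\cap[0,1)^k$. This raises the exponent of the bundles by $k$, and multiplies
both their sizes and the size of their union by $\delta^{-k}$.
\end{remark}

\subsection{Hyperplane Furstenberg sets}
What follows is the usual passage from a single-scale bound to Hausdorff dimension; compare
\cite{HSY}. Let $\Lambda^\gamma$ denote $\gamma$-dimensional Hausdorff content. By Frostman's
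lemma \cite[Theorem 8.8]{Mattila95}, a Borel set $U\subset\R^d$ with $\Lambda^\gamma(U)>0$
carries a probability measure that gives mass $\lesssim r^\gamma/\Lambda^\gamma(U)$ to every
ball of radius $r$. Apply this to the union of the cubes in $\cD_\delta(B)$, and use
Lemma \ref{lem:basic}(iii). For any $B\subseteq[0,1]^d$ of positive content, we find that
\begin{equation}\label{eq:frostman}
  \cD_\delta(B)\text{ contains a }
  \big(\delta,\gamma,O(\log(1/\delta)/\Lambda^\gamma(B))\big)\text{-set}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:furstenberg}]
Fix $s'\in(d-2,s)$, $t'\in(0,t)$ and a small $\eps>0$. Let $\eta\le\eps$ be given by
Theorem \ref{thm:main} for $s',t',\eps$. For $e=(e',e_d)\in\R^{d-1}\times\R$ put
\[
  H_e:=\{(\xi,b)\in\R^{d-1}\times\R\mid e_d=\xi\cdot e'+b\}.
\]
A point lies on $H_e$ exactly when its dual hyperplane passes through $e$. Using the
countable stability of Hausdorff dimension, and then permuting, reflecting and translating
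the coordinates, we may assume the following. We have $F\subseteq[0,1/d]^d$, and there are
$\kappa>0$ and $E\subseteq[0,1]^d$ with $\Lambda^{t'}(E)\ge\kappa$ and
$\Lambda^{s'}(F\cap H_e)\ge\kappa$ for all $e\in E$.

Consider any cover of $F$ by dyadic subcubes of $[0,1)^d$ of side at most $2^{-n_0}$, with
$n_0$ large. Let $\cF_n$ consist of its cubes of side $2^{-n}$, and let $F_n$ be their union.
Content is countably subadditive and $\sum_{n\ge n_0}n^{-2}<1$, so the sets
\[
  E_n:=\{e\in E\mid\Lambda^{s'}(F_n\cap H_e)\ge\kappa n^{-2}\},\qquad n\ge n_0,
\]
cover $E$, and $\Lambda^{t'}(E_n)\ge\kappa n^{-2}$ for some $n$. Put $\delta:=2^{-n}$.

By \eqref{eq:frostman}, $\cD_\delta(E_n)$ contains a $(\delta,t',O(n^3/\kappa))$-set $\cP$.
For each $Q\in\cP$ choose $e\in Q\cap E_n$ and a $(\delta,s',O(n^3/\kappa))$-set
$H(Q)\subseteq\cD_\delta(F_n\cap H_e)\subseteq\cF_n$. Read as $\delta$-hyperplanes, the
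members of $H(Q)$ intersect $Q$. After passing to a proportion $\gtrsim1/n$ of $\cP$, we have
$M\le|H(Q)|<2M$ for a single $M$. For large $n_0$, all the non-concentration constants are at
most $\delta^{-\eta}$, and in particular $M\gtrsim\delta^{-s'+\eta}$. Theorem \ref{thm:main}
now gives
\[
  |\cF_n|\gtrsim\delta^{-s'-\alpha(s',t')+2\eps}.
\]
The cover was arbitrary, so $\dim_H(F)\ge s'+\alpha(s',t')-2\eps$. Let $\eps\to0$, $s'\to s$
and $t'\to t$.
\end{proof}

\end{document}
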